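# GENERAL RELATIVISTIC SOLITONS WITH CHARGE AND DILATON: AN EXISTENCE THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadavid and Finkelstein studied a charged nonlinear scalar coupled to the Einstein, Maxwell and dilaton fields. They concluded that the dilaton forbids regular solitons, and they found solitons numerically when it is absent. We prove that solitons exist for every dilaton coupling and every non-negative potential with a mass term. The number of nodes is arbitrary, and so is the central amplitude provided the potential does not vanish there. For convex potentials the admissible charges include the critical value, at which Coulomb repulsion balances Newtonian attraction, and an interval above it. This establishes the supercritical charged boson stars previously seen numerically. If the dilaton coupling is strong enough, solitons exist for any prescribed charge-to-mass ratio.

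## I. INTRODUCTION

Low energy string theories contain a dilaton that multiplies the Maxwell term, and one may ask whether this coupling leaves room for non-topological solitons. Cadavid and Finkelstein [1] argued that it does not, because the dilaton could not meet its boundary conditions at both the origin and infinity. We show that the solitons exist, and that a strong dilaton coupling makes it possible to bind arbitrarily large charges.

Even without the dilaton, the evidence for such solitons has been numerical or approximate. Jetzer and van der Bij [2] computed charged boson stars below the critical charge. Pugliese et al. [3] reported solutions above it. López and Alcubierre [4] found ground states for all central amplitudes up to the critical charge, and for a limited range of amplitudes slightly beyond it.

The closest rigorous result is that of Bizoń and Wasserman [5], who proved by shooting that a neutral free field has solitons with any number of nodes. Other existence theorems concern flat space [6], the nonrelativistic limit [7], weak Dirac fields of subcritical charge [8], or a negative cosmological constant [9]. We know of no earlier proof for asymptotically flat relativistic boson stars with charge or with a dilaton.

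Up to the normalization of the fields, the action of Ref. [1] is

$$S=\int d^4x\sqrt{-g}\,\Big[\tfrac14\mathcal R-\tfrac12(\partial\phi)^2-\tfrac14\exp(-2a\phi)F_{\mu\nu}F^{\mu\nu}-\tfrac12|D\psi|^2-\tfrac12U(|\psi|^2)\Big],\tag{1.1}$$

where $D_\mu=\partial_\mu-iqA_\mu$. Newton's constant is $1/4\pi$ and the mass of $\psi$ is 1, so the critical charge is $|q|=1$. Write $\dot U=dU/d\sigma$. We assume only that $U(\sigma)$ is smooth and

$$U\ge0,\qquad U(0)=0,\qquad \dot U(0)=1 .\tag{1.2}$$

Define $\mu\in[0,1]$ by $\mu^2=\inf_{\sigma>0}U(\sigma)/\sigma$. A convex potential has $\mu=1$.

## II. THE SOLITON PROBLEM

Let $s$ be proper radial distance, and let a prime denote $d/ds$. We take

$$g=-N(s)^2dt^2+ds^2+r(s)^2d\Omega^2,\tag{2.1}$$

$$\psi=f(s)\exp(-i\omega t),\qquad A=A_t(s)\,dt,\qquad\phi=\phi(s).\tag{2.2}$$

A *soliton* is a solution on $0\le s<\infty$ that is smooth at the center, has $N>0$ and $r'>0$, and satisfies

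$$N\to1,\qquad A_t\to0,\qquad\phi\to0,\qquad \tfrac12r(1-r'^2)\to M<\infty\qquad(s\to\infty),\tag{2.3}$$

with $0<\omega<1$ and $f$ decaying exponentially. It has no horizon and no singularity.

**Theorem.** *Let $U$ satisfy (1.2). Fix an integer $n\ge0$ and a number $f_0>0$ with $U(f_0^2)>0$. Suppose that one of the following holds:*

* *(A) $U$ is convex, $a$ is arbitrary, and $q_*=1$.*
* *(B) $a\neq0$ and $q_*=\sqrt{2/3}$.*
* *(C) $a=0$, $0\le q_*\le\mu$, and $q_*<1$.*
* *(D) $q_*>0$ is arbitrary, and $|a|$ exceeds a constant $a_0(U,f_0,n,q_*)$.*

*Then there is $\eta>0$ such that, for every $q$ with $|q|\le q_*+\eta$, the theory (1.1) has a soliton for which $f(0)=f_0$ and $f$ has exactly $n$ zeros.*

The proof has three parts. Section IV shows that limits of solitons are solitons. Section V solves the neutral problem by shooting. Section VI continues the neutral solutions in the charge by means of the Brouwer degree.

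## III. THE FIELD EQUATIONS

Set

$$h=\frac{N'}N,\quad \mathcal A=Nr^2,\quad k=\frac{\mathcal A'}{\mathcal A},\quad w=\omega+qA_t,\quad B=\frac wN,\quad e=q\exp(a\phi).\tag{3.1}$$

Thus $B$ is the local frequency and $e$ is the local charge. Let $Q(s)$ be the enclosed particle number, and put

$$P=eQ,\quad E=P/r^2,\quad \Sigma=r^2\phi',\quad y=r^2h,\quad m=\tfrac12r(1-r'^2).\tag{3.2}$$

With $U$ and $\dot U$ evaluated at $f^2$, the energy density and radial pressure are given by

$$\rho+p=f'^2+B^2f^2+\phi'^2,\qquad\rho-p=U+E^2.\tag{3.3}$$

**(a) The gravitational equations** are

$$2rr''=1-r'^2-2r^2\rho,\qquad\text{so that}\quad m'=r^2r'\rho,\tag{3.4}$$

$$(\mathcal Ah)'=\mathcal A\,(2B^2f^2-U+E^2),\tag{3.5}$$

$$r^2r'h=m+r^3p.\tag{3.6}$$

**(b) The scalar equations** are

$$(\mathcal Af')'=\mathcal A\,(\dot U-B^2)f,\qquad(\mathcal A\phi')'=a\mathcal AE^2.\tag{3.7}$$

**(c) The electromagnetic equations** are

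$$Q'=r^2Bf^2,\qquad B'=eE-hB,\tag{3.8}$$

the second being equivalent to $w'=Ne^2Q/r^2$.

Equations (3.7) and (3.8) give

$$p'=-h(\rho+p)-\frac{2r'}r(f'^2+\phi'^2-E^2).$$

With (3.4) and (3.5), this makes $N(r^2r'h-m-r^3p)$ constant. Hence (3.6) follows from regularity at the center.

**(d) Initial conditions.** At $s=0$ we prescribe

$$r=Q=h=f'=\phi'=0,\quad r'=1,\quad f=f_0,\quad B=b>0,\quad e=e_0 .$$

Near the center one may use $r$ as the independent variable. The unknowns $m/r^2$, $Q/r^2$, $N'$, $Nf'$ and $N\phi'$ then obey equations of the form $u=r^{-2}\int_0^rx^2\Phi\,dx$. The others obey $u=u(0)+\int_0^r\Phi\,dx$. In each case $\Phi$ is a smooth function of $x$ and the unknowns. The contraction principle gives a unique regular solution, which depends continuously on the data, on $a$ and on $U$ (compare Ref. [5]).

We call this solution the *orbit* $(b,e_0)$. It is *complete* if it exists for all $s$ with $r'>0$. The zeros of $f$ are simple, and $w$ and $Q$ are nondecreasing. The sign of $e$ plays no role.

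The scale of $N$ and the additive constant in $\phi$ are free, and we fix them afterwards by (2.3). For a soliton the physical parameters are therefore

$$\omega=B(\infty),\qquad q=e(\infty).$$

When $a\ne0$ the charge is an output of the integration, so both $b$ and $e_0$ must be adjusted.

**(e) Identities.** Equations (3.4) and (3.6) give

$$r''=hr'-r(\rho+p).\tag{3.9}$$

With $I=\int_0^s\mathcal AE^2$, equations (3.7) and (3.8) give

$$wQ=I+\int_0^s\mathcal AB^2f^2,\qquad\mathcal A\phi'=aI.\tag{3.10}$$

Hence $|e|$ is nondecreasing and $|\Sigma|\le|a|BQ$.

With $G=\int_0^s\mathcal A(B^2f^2-U)$, equation (3.5) integrates to Tolman's mass formula, which we insert in (3.8):

$$Ny=wQ+G,\qquad r^2B'=(e^2-B^2)Q-BG/N.\tag{3.11}$$

With $\Pi=\mathcal Aff'$ and $K=\int_0^s\mathcal A(f'^2+f^2\dot U-U)$, we have

$$\Pi'=\mathcal A\,[f'^2+(\dot U-B^2)f^2],\qquad G=K-\Pi.\tag{3.12}$$

The formula for $p'$, together with (3.4), (3.6) and (3.9), gives a local virial identity of Derrick's type [10]:

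$$\Big[\frac N{r'}\Big(m+\frac{r^3p}3\Big)-wQ\Big]'=\frac{\mathcal A}3\Big[f'^2+\phi'^2-E^2+\Big(\frac1{r'^2}-1\Big)(\rho+p)\Big].\tag{3.13}$$

For $a=0$ and $e\ge0$, the function $\Delta=r(1-r')-P$ obeys a radial form of the Gibbons–Hull bound [11]:

$$\Delta'+\frac{r(1-r')+P}{2r^2}\,\Delta=\frac{r^2}2\big[f'^2+(B-e)^2f^2+U-e^2f^2\big].\tag{3.14}$$

The right side is non-negative if $e\le\mu$.

Finally, $\Sigma'=aP^2/r^2-h\Sigma$ and $P'=eQ'+a\Sigma P/r^2$ give

$$(\Sigma^2-P^2)'\le-2h\Sigma^2.\tag{3.15}$$

## IV. BEHAVIOR AT LARGE DISTANCES

Below, $C$ and $c$ are positive constants that may change from line to line.

### (a) General Bounds.

As long as $r'>0$ we have $m\ge0$, and so $r'\le1$. Dividing (3.4) by $2r^2$ and integrating by parts gives

$$\int_s^{s+\ell}\rho\le\frac1{r(s)}+\frac{\ell}{2r(s)^2}.\tag{4.1}$$

**Lemma 1.** *For each small $\epsilon>0$ there is $R_\epsilon$, depending only on $U$ and $\epsilon$, such that $|f(s)|\ne\epsilon$ whenever $r'>0$ on $[0,s]$ and $r(s)\ge R_\epsilon$.*

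*Proof.* Suppose $|f(s)|=\epsilon$. By (4.1), $f$ varies by $O(r^{-1/2})$ on $[s-1,s]$. For large $r$ we then have $U\ge\epsilon^2/8$ on that interval, contrary to (4.1). ∎

We shall use an elementary fact about Riccati equations. Suppose $u'+\gamma u^2=v$ on an interval, with $\gamma$ between two positive constants. At distance at least $\ell$ from both ends,

$$|u|\le C\Big(\ell^{-1}+\int|v|\Big).\tag{4.2}$$

Indeed, $z=u-\int v$ obeys $z'\le-cz^2$ wherever $|z|\ge2\int|v|$. A larger value would therefore blow up, forward or backward, inside the interval.

**Lemma 2.** *There is an absolute constant $C$ such that every complete orbit satisfies*

$$|h|+|E|+|\phi'|+|aE|\le C/r.\tag{4.3}$$

*Proof.* Fix $s$ and write $\bar r=r(s)$. On $[s-\bar r/2,\,s+\bar r]$ we have $\bar r/2\le r\le2\bar r$ and $\int\rho\le5/\bar r$. Equation (3.5) is a Riccati equation for $y/\bar r^2$ whose source is at most $16\rho$ in absolute value. So (4.2) bounds $h$. In particular, $\mathcal A$ varies by a bounded factor on such intervals.

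The functions $|P|$ and $\mathcal A|\phi'|$ are nondecreasing. The bounds on $E$ and $\phi'$ therefore follow from $\int_s^{s+\bar r}(E^2+\phi'^2)\le3/\bar r$.

For the last bound let $u=a(\phi-\phi(s))$, and define $\tau$ by $\tau'=\mathcal A(s)/\mathcal A$. On $[s,s+\bar r]$ we have $u_\tau\ge0$ and $u_{\tau\tau}\ge c\,a^2E(s)^2\exp(2u)$. Such a function blows up within a $\tau$-distance $C/|aE(s)|$. Since it is finite over a $\tau$-distance $c\bar r$, the bound follows. ∎

**Lemma 3.** *Let $(b,e_0)$, with $b\geq 0$, be a limit of solitons with $|q|\le q_*$ and $n$ nodes. Its orbit exists for all $s$. If $b>0$, the orbit is complete, has $|e|\le q_*$ and at most $n$ nodes, and satisfies*

$$f\to0\quad\text{if}\quad r\to\infty.\tag{4.4}$$

*Proof.* On its interval of existence the limit inherits $0\le r'\le1$, $|e|\le q_*$, (4.1) and (4.3). On a bounded interval these control $f$, and then $B$, $Q$ and $f'$ through (3.7) and (3.8). So the orbit exists for all $s$.

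If $b>0$ then $\rho+p>0$. At a zero of $r'$, (3.9) would give $r''<0$, which contradicts $r'\ge0$. Simple zeros of $f$ persist under perturbation, so there are at most $n$. By Lemma 1 every soliton has $|f|<\epsilon$ where $r\ge R_\epsilon$, and this gives (4.4). ∎

**Lemma 4.** *Let an orbit be complete, with $r\to\infty$ and $f\to0$. Suppose that $r^2(B^2-1)\to\infty$ uniformly on intervals $[s_j,s_j+\theta r(s_j)]$, where $s_j\to\infty$ and $0<\theta\le1$ is fixed. Then $f$ has infinitely many zeros.*

*Proof.* On these intervals $\mathcal A$ varies by a bounded factor, and $\int|\dot U-1|\le C\int U\le C/r$. Let $\zeta$ be a half sine wave vanishing at the ends. For large $j$,

$$\int\mathcal A\,[\zeta'^2+(\dot U-B^2)\zeta^2]<0 .$$

By Sturm's theorem $f$ vanishes in the interval. ∎

### (b) Convex Potentials.

**Lemma 5.** *Let $U$ be convex. Let an orbit be complete with $f\to0$, and suppose that $B'<0$ wherever $s>0$ and $B>1$. Then $b^2f_0^2>U(f_0^2)$, $G>0$ for $s>0$, and $\liminf_{s\to\infty}G>0$.*

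By (3.11), the hypothesis on $B$ holds whenever $|e|\le1$ and $G\ge0$.

*Proof.* The set where $B>1$ is an initial interval. Beyond it $\Pi'\ge0$, since $\dot U\ge1$. If $b\le1$, then $\Pi\ge0$ everywhere and $f$ cannot decay. Thus $b>1$.

Let $(\alpha,\beta)$ be a maximal interval on which $\Pi>0$. Since $f\to0$, $\beta$ is finite. Since $\Pi$ cannot decrease once $B\le1$, we have $B>1$ on $[0,\beta)$. At $\beta$ we have $f'=0$ and $\Pi'\le0$, so $B^2\ge\dot U$ there. On $(\alpha,\beta)$, $B$ decreases and $f^2$ increases, and therefore

$$B^2>\dot U\ge U/f^2 .$$

It follows that $G$ increases and $\mathcal A|f'|$ decreases on this interval. In particular $f'(\alpha)\ne0$, so $\alpha$ is a zero of $f$.

By (3.12), $G\ge K$ where $\Pi\le0$, and $G\ge K(\alpha)$ on each $(\alpha,\beta)$. The function $K$ is nondecreasing. It is positive for $s>0$, because $f$ cannot be constant where $B$ is strictly decreasing. This proves the statements about $G$.

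Finally, $\Pi\le0$ near $s=0$, so $b^2\ge\dot U(f_0^2)$. Either $f_0^2\dot U(f_0^2)>U(f_0^2)$, or $U$ is linear up to $f_0^2$ and $U(f_0^2)=f_0^2<b^2f_0^2$. ∎

### (c) Asymptotic Flatness.

**Proposition 6.** *Let a complete orbit have finitely many nodes and $|e|\le q_*$, and let it satisfy (4.4). It is a soliton in each of the following cases:*

1. *$U$ is convex, $q_*\le1$, and $G\ge0$.*
2. *$q_*^2\le2/3$, and either $a\ne0$ or $e\equiv0$.*
3. *$a=0$, $q_*\le\mu$, and $q_*<1$.*
4. *$a\neq0$ and $\limsup B<1$.*

*Proof.* We may take $e\ge0$.

*Step 1: $r\to\infty$.* Suppose instead that $r\to R<\infty$. Then $h$ and $k$ are bounded for $s\ge1$, and $r'$ is integrable. By (3.9), $\rho+p$ is integrable and $r'\to0$. By (3.3) and (3.4),

$$\int_s^{s+1}(U+E^2)\to R^{-2}.\tag{4.5}$$

If $a\ne0$, integrate $\phi''+k\phi'=aE^2$ against translates of a bump function. Since $\phi'\in L^2$, this gives $\int_s^{s+1}E^2\to0$. The same is trivially true if $e\equiv0$. Then (3.5) gives $h(s+1)-h(s)\le-R^{-2}+o(1)$, which is impossible for bounded $h$.

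There remains the possibility $a=0$ and $0<e\le\mu$, in case 1 or 3. Here $P$ is increasing and bounded, so $E$ has a positive limit. By (3.8), $B$ is bounded below by a positive constant. Hence $f$ and $f'$ are in $L^2$, and $f\to0$. By (4.5), $P\to R$.

Equation (3.5) now reads $h'=R^{-2}-h^2$, up to terms that are integrable or tend to zero. The bounded function $h$ therefore tends to $\pm1/R$. The lower sign would give $B\to\infty$ and infinitely many nodes. Thus

$$h\to1/R,\qquad N=\exp[(R^{-1}+o(1))s],\qquad B\to e .$$

For large $s$ we have $\dot U\ge B^2$. In case 3 this is because $e<1$. In case 1, (3.11) gives

$$(w^2-N^2)'\le-2NG/r^2,\tag{4.6}$$

so Lemma 5 shows that $B<1$ eventually.

Since $f\to0$, it follows from (3.12) that $\Pi\le0$ for large $s$, and from (3.7) that $\mathcal A|f'|$ is then nonincreasing. Thus $f'$ and $f$ are $O(N^{-1})$. By (3.9),

$$r'=N\int_s^\infty\frac{r(\rho+p)}N=O(N^{-2}).$$

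Also $R-r$ and $R-P$ are $O(N^{-2})$, so $\Delta=O(N^{-2})$. But (3.14) gives $\Delta>0$ and $\Delta'\ge-(R^{-1}+o(1))\Delta$ for large $s$. Hence $\Delta\ge N^{-1-o(1)}$, a contradiction.

We conclude that $r\to\infty$ and $f\to0$. Since $B'\ge-CB/r$, Lemma 4 gives $\limsup B\le1$. In particular $N=w/B$ is bounded below by a positive constant.

*Step 2: it suffices to prove*

$$\int_0^\infty r^2(f^2+f'^2)\,ds<\infty.\tag{4.7}$$

Assume (4.7). Then $Q$, $P$ and $\Sigma$ are bounded. By (3.4), $m\to M<\infty$ and $r'\to1$. By (3.6), $h$ is integrable, so we may normalize $N(\infty)=1$. The functions $\phi$, $w$, $G$ and, by (3.11), $y$ all converge. Since $r^2p$ is integrable, $r^3p\to0$ along a sequence, and (3.6) gives $y\to M$. Hence

$$r^2B'\to q^2Q_\infty-\omega M.\tag{4.8}$$

Suppose $\omega=1$, which case 4 excludes by hypothesis. We claim that $M>q^2Q_\infty$.

* In case 1, (3.11) and Lemma 5 give $M=Q_\infty+G_\infty>Q_\infty$.
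* In case 2, (3.13) and (3.10) give $M-Q_\infty>-I_\infty/3\ge-Q_\infty/3$.
* In case 3, (3.14) gives $M-qQ_\infty=\Delta_\infty>0$.

Thus (4.8) yields $B-1\sim c/r$, and Lemma 4 gives infinitely many nodes. This contradiction shows that $\omega<1$.

For large $s$ we now have $\dot U-B^2\ge\delta>0$. Then $\Pi<0$ and $\Pi'\ge2\sqrt\delta\,|\Pi|$. So $\Pi$ decays exponentially, and by (3.12) and (3.7) so do $f$ and $f'$. The orbit is a soliton.

*Step 3: proof of (4.7).* If $\limsup B<1$, then $\Pi$ is eventually increasing and negative, and (3.12) gives (4.7). This disposes of case 4. In the other cases we may assume $\limsup B=1$.

Consider cases 2 and 3, in which $q_*<1$. If $wQ$ is bounded, then $\int\mathcal AB^2f^2<\infty$ by (3.10). Since $\Pi\le0$ at arbitrarily large $s$, (3.12) gives (4.7).

Suppose then that $wQ\to\infty$, and take any sequence $s_j\to\infty$ with $B(s_j)\to1$. By (4.3), on intervals of any fixed length about $s_j$ we have $\dot U-B^2\to0$ and $\mathcal A/\mathcal A(s_j)\to1$. There $f$ has no zeros, so (4.2), applied to $\mathcal Af'/(\mathcal A(s_j)f)$, gives $f'/f\to0$. Since the length is arbitrary, (3.8) gives $r^2f^2/Q\to0$ at $s_j$. Thus $\Pi=o(wQ)$ at $s_j$.

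By (3.10) and (3.12), $\int_0^{s_j}\mathcal Af^2=O(wQ)$. Since $f^2\dot U-U=o(f^2)$, we get $K\ge-o(wQ)$, and so $G\ge-o(wQ)$. Now (3.11) gives

$$r^2B'\le(q_*^2-1+o(1))\,Q\qquad\text{at }s_j .$$

The sequence was arbitrary, so $r^2B'\le-c$ whenever $s$ is large and $B$ is near 1. Hence $B$ decreases to 1 from above, and $B-1\ge c\int_s^\infty r^{-2}\ge c/r$. This contradicts Lemma 4.

In case 1, $N$ is increasing, $G\ge c$ for large $s$, and (4.6) holds for every $a$. Suppose that $w>N$ for all $s$. Then

$$w^2-N^2\ge2c\int_s^\infty\frac N{r^2}\ge\frac{2cN}r .$$

The integral converges, so $N/r\to0$. Hence $r^2(B^2-1)\ge2cr/N\to\infty$, contrary to Lemma 4.

Therefore $\nu=N-w$ is positive for large $s$. There $\Pi$ is increasing and negative, so

$$\int^\infty(\mathcal Af'^2+r^2\nu f^2)<\infty .$$

By (3.11), $r^2\nu'\ge c-\nu Q$. Thus $\nu Q$ increases whenever it is less than $c$, and it has a positive lower bound. Since $Q'\le r^2f^2$,

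$$\int^\infty\frac{Q'}Q\le C\int^\infty r^2\nu f^2<\infty .$$

So $Q$ is bounded, $\nu$ has a positive lower bound, and (4.7) follows. ∎

### (d) The Dilaton.

For a soliton, (3.10) gives

$$\phi=-\frac{aI_\infty}r+o(1/r),\tag{4.9}$$

where $I_\infty>0$ if $q\neq0$. This locates the error in the non-existence argument of Ref. [1]. Equations (4.18)–(4.20) of that paper keep the particular solution of order $r^{-2}$ and omit the homogeneous solution of order $r^{-1}$. The omitted term dominates, and its slope has the sign required at the origin. The argument therefore shows only that the dilaton charge cannot vanish, as is also the case for charged dilaton black holes [12].

### (e) The Tail of the Charged Scalar.

Fix $L\ge1$ and $0<\delta<1/3$. Choose $\epsilon$ as in Lemma 1, so small that $1-\delta\le\dot U\le2$ for $|f|\le\epsilon$. Consider orbits with $r'>0$ on $[0,s_1]$ that satisfy, at $s_1$,

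$$r>R,\qquad m,\,Q,\,|y|,\,|\Sigma|,\,|e|<L,\qquad B^2<1-3\delta,\qquad|f|<\epsilon,\qquad-1<r^2ff'<0.\tag{4.10}$$

These conditions are open. For suitable $L$ and $\delta$ and any $R$, a given soliton satisfies them at all large $s_1$.

**Lemma 7.** *If $R$ is large enough, depending on $U,L,\delta,a$, then exactly one of the following occurs after $s_1$:*

* *$(0)$ $ff'$ stays negative. The orbit is a soliton, with $B^2\le1-2\delta$ on $[s_1,\infty)$ and $|\phi(\infty)-\phi(s_1)|\le C/R$.*
* *$(+)$ $ff'$ first vanishes at a zero of $f$.*
* *$(-)$ $ff'$ first vanishes at a zero of $f'$.*

*The alternatives $(\pm)$ are open conditions. In them $B^2\le1-2\delta$ at the zero, and the orbit is not a soliton. Among orbits with $|e|\le L$ for all $s$, $R$ may be chosen independently of $a$.*

*Proof.* Normalize $N(s_1)=1$. We claim that, as long as $\Pi\le1$,

$$r'\ge\tfrac12,\quad\tfrac12\le N\le2,\quad B^2\le1-2\delta,\quad|e|\le2L,\quad m,\,Q,\,|y|,\,|\Sigma|\le\Lambda,\tag{4.11}$$

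where $\Lambda$ depends only on $L$ and $\delta$.

While (4.11) holds, Lemma 1 gives $|f|<\epsilon$, so $\Pi'\ge\mathcal A(f'^2+\delta f^2)$. Hence

$$\int_{s_1}^sr^2(f'^2+f^2)\le\frac4\delta,\qquad\int_{s_1}^s\frac1{r^2}\le\frac2R .$$

Now use (3.4), (3.8), (3.15), and (3.5) in the form $y'=r^2(2B^2f^2-U)+(P^2-y^2)/r^2$. They bound $m$, $Q$, $|\Sigma|$ and $|y|$ by a constant $C(L,\delta)$ plus terms that vanish as $R\to\infty$ at fixed $\Lambda$. Take $\Lambda=2C(L,\delta)$.

The changes in $\ln N$, $B$ and $\phi$ are $O(1/R)$, and so is $1-r'^2$. For large $R$ all the inequalities in (4.11) are therefore strict, and the claim follows by continuity. The coupling $a$ enters only through the bound on $e$.

If $\Pi$ stays negative, then (4.7) and (4.11) hold, and we have $(0)$ as in Step 2 above. Otherwise $\Pi$ crosses zero transversally, and exactly one of $f$ and $f'$ vanishes there. This gives the open alternatives $(\pm)$. Afterwards $\Pi'\ge2\sqrt\delta\,\Pi$, so $\Pi$ reaches 1 at some $s_2$.

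Suppose such an orbit were complete, and put $\bar r=r(s_2)$. By (4.3) and (3.8), $B^2\le1-3\delta/2$ on $[s_2,s_2+\theta\bar r]$ for some $\theta>0$ independent of $R$. Again $\theta$ depends on $a$ only through the bound on $e$. On this interval

$$\Pi\ge\exp[\sqrt{2\delta}\,(s-s_2)] .$$

But (4.1) gives $\int\Pi\le C\bar r^2\int\rho\le C\bar r$. For large $R$ these are incompatible. ∎

In particular, near a given soliton all solitons have the same number of nodes, and $\phi(\infty)-\phi(0)$ and $q$ are continuous functions on the set of solitons.

## V. THE NEUTRAL EIGENVALUE PROBLEM

Let $e_0=0$, so that $E=\phi'=0$. The flat space analysis of Refs. [1,13] rests on a dissipative function. Its general relativistic counterpart is the radial pressure:

$$H=p=\tfrac12(f'^2+B^2f^2-U),\qquad H'=-kf'^2-hB^2f^2.\tag{5.1}$$

Where $s>0$, $r'>0$ and $H\ge0$, equation (3.6) gives $h>0$. There $B'<0$ and $H'<0$. Once $H$ is negative it therefore stays negative as long as $r'>0$, and $f$ can have no further zero. If $H(0)=0$, then $h'(0)=b^2f_0^2/3>0$ and $H$ becomes negative at once.

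The orbit continues with $r'>0$ as long as $H\ge0$. Indeed, (3.6) excludes $r'=0$. On a bounded interval, $B$ and $H$ are bounded by monotonicity, $f$ by (4.1), $f'$ by (5.1), and $h$ by (3.5).

On a neutral soliton $y\to M>0$, so $H$ eventually decreases to zero. Hence $H>0$ and $B'<0$ for all $s>0$.

Let $Z(b)$ be the number of zeros of $f$ on the initial interval where $H>0$. If $b^2f_0^2\le U(f_0^2)$, then $Z(b)=0$ and the orbit is not a soliton. The next lemma describes the opposite end, and it allows a charge.

**Lemma 8.** *For fixed $a$, bounded $e_0$ and large $b$, the function $f$ has more than $n$ zeros on an initial interval where $r'>0$.*

*Proof.* Multiplying $s$ and $r$ by $b$ replaces $(b,e_0,U)$ by $(1,e_0/b,U/b^2)$. By continuous dependence, it suffices to show that the orbit with $b=1$, $e_0=0$ and $U\equiv0$ is complete and has infinitely many nodes. It is complete because $H>0$.

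On this orbit

$$(f^2+f'^2/B^2)'=-4r'f'^2/(rB^2)\le0,$$

so $|f|\le f_0$. Take $N(0)=1$. Then $N$ is increasing, and (3.4) and (3.6) give $(Nrr')'=N$. Hence $Nrr'\ge s$ and $\mathcal A\ge s^2$.

If $f$ had no zeros for large $s$, then there

$$[\mathcal A\,(\ln N+2f_0|f|)']'=2\mathcal AB^2(f^2-f_0|f|)\le0 .$$

Since $1/\mathcal A$ is integrable at infinity, $N$ would be bounded. Then $B=1/N\ge c$ and $s^2\le\mathcal A\le Cs^2$, and Sturm's theorem would give further zeros. ∎

**Lemma 9.** *If $Z(b)$ is finite and $Z$ is not constant near $b$, then the orbit $(b,0)$ is a soliton. Near a soliton with $j$ nodes, $Z=j+1$ in alternative $(+)$, and $Z=j$ in alternatives $(0)$ and $(-)$.*

*Proof.* If $H$ becomes negative, $Z$ is locally constant. So in the first statement $H>0$ always, and the orbit is complete. Nearby orbits then have additional zeros, which recede to infinity as they approach the given orbit. Lemma 1, applied to these orbits up to the additional zero, gives (4.4). Case 2 of Proposition 6 shows that the orbit is a soliton.

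In alternative $(-)$ we have $H<0$ at the zero of $f'$, so no node is added. In alternative $(+)$ one node is added. After it, as long as $H\ge0$, $B$ decreases and $|f|<\epsilon$. Thus $\Pi$ increases from zero, and there is no further node. ∎

Let $O=\{b:Z(b)>n\}$. This set is open, contains all large $b$, and contains no small $b$. By Lemma 9, its boundary in $(0,\infty)$ lies in the set $S^0$ of neutral solitons with $n$ nodes. In particular $S^0$ is not empty.

## VI. THE CHARGED EIGENVALUE PROBLEM

Let $X$ be the set of points $(b,e_0)$ whose orbits are solitons with $n$ nodes, and let $X_*$ be the subset on which $|q|\le q_*$.

### (a) Compactness.

**Proposition 10.** *In each case of the Theorem there is a compact set $S$ that is relatively open in $X_*$ and contains $S^0$.*

*Proof.* On $X_*$ we have $|e_0|\le q_*$, and $b$ is bounded above by Lemma 8.

Suppose that $b\to0$ along a sequence in $X_*$. By Lemma 3 there is a limit orbit defined for all $s$, and on it $B=E=\phi'=0$. Equations (3.4)–(3.6) give

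$$k'=-h^2-2(r'/r)^2-2f'^2-U\le-\tfrac13k^2-U .$$

A negative value of $k$ would blow up. So $k\ge0$ and $\int^\infty U<\infty$. But then (5.1) gives $U\ge-2H\ge U(f_0^2)>0$, a contradiction.

Thus every sequence in $X_*$ has a limit point with $b>0$. Whenever Lemma 3 and Proposition 6 show that this point is a soliton, Lemma 7 shows that it belongs to $X_*$.

*Cases (B) and (C).* Take $S=X_*$ and use case 2 or case 3 of Proposition 6. The same argument with $q_*=0$ shows that $S^0$ is compact.

*Case (A).* Let $S$ consist of the points of $X_*$ with $G\ge0$ for all $s$. It is compact by case 1 of Proposition 6. It contains $S^0$ by Lemma 5, since $B'<0$ on neutral solitons.

To prove openness, take a point of $S$ and a soliton near it. By Lemma 5, the nearby soliton has $G'>0$ on a fixed interval $(0,s_0]$ and $G>0$ on $[s_0,s_1]$, with $s_1$ as in (4.10). Beyond $s_1$ it has $\Pi<0$ by Lemma 7, so $G=K-\Pi>0$.

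*Case (D).* Choose $0<b_1<b_2$ with $S^0\subset(b_1,b_2)$, and let $S$ be the part of $X_*$ where $b_1\le b\le b_2$. Consider any sequence of such solitons with $|a_j|\to\infty$ and with $b$ converging to some $\bar b$. By (4.3) and (3.10),

$$|E|\le\frac C{|a|r},\qquad|\phi'|\le\frac C{|a|\mathcal A}\int_0^sN .$$

Near the center, while the other unknowns remain bounded, $|e|\le q_*$ gives $|E|\le Cs$. Hence $|a|E^2\le C$ and $|\phi'|\le Cs$. So $E$ and $\phi'$ are $O(|a|^{-1/2})$ on any compact interval where the other unknowns stay near the neutral orbit $(\bar b,0)$.

The charge and the dilaton enter the equations for $r,N,f,B,Q$ only through $E^2$, $\phi'^2$ and $eE$. By Gronwall's inequality, these five functions converge to the neutral orbit. The proof of Lemma 3 and case 2 of Proposition 6 show that this orbit is a soliton.

For large $j$ our solitons therefore satisfy (4.10) at a fixed $s_1$, with $L>q_*$ and with the value of $R$ that is independent of $a$. They must be in alternative $(0)$. Hence $\bar b\in S^0$, and they have $B^2\le1-2\delta$ beyond $s_1$.

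The sequence was arbitrary. It follows that there are $a_0>0$, $s_1$ and $\delta$ such that, for $|a|\ge a_0$, every point of $S$ has $b_1<b<b_2$ and $B^2\le1-2\delta$ on $[s_1,\infty)$. The first property makes $S$ open in $X_*$. The second makes it compact, by case 4 of Proposition 6. ∎

### (b) Proof of the Theorem.

The bounds (4.11) and the exponential decay of $\Pi$ are locally uniform on $X$. Since $S$ is compact, there are $L$, $\delta$ and $s_1$ such that every point of $S$ satisfies (4.10) at $s_1$, with $R$ as in Lemma 7, and has its $n$ nodes before $s_1$.

Choose a bounded open set $\Omega\supset S$ in the half plane $b>0$ such that these properties hold on $\overline\Omega$ and $\overline\Omega\cap X_*=S$. By Lemma 7, $\overline\Omega$ is the disjoint union of the closed set $X\cap\overline\Omega$ and two relatively open sets $(+)$ and $(-)$.

Let $F_1$ be the distance to $X\cap\overline\Omega$, taken with the sign $+$ or $-$ on these two sets. It is continuous, and it vanishes exactly at the solitons. By Tietze's theorem, extend $a[\phi(\infty)-\phi(0)]$ from $X\cap\overline\Omega$ to a continuous function $\chi$ on $\overline\Omega$, and put

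$$F=(F_1,\;e_0\exp\chi).\tag{6.1}$$

A solution of $F=(0,q)$ is a soliton with $n$ nodes and charge $q$.

For $|q|\le q_*$ there is no such solution on $\partial\Omega$. Since $F(\partial\Omega)$ is compact, the same is true for $|q|\le q_*+\eta$ with some $\eta>0$. For these $q$, the homotopy and reduction properties of the Brouwer degree give

$$\deg(F,\Omega,(0,q))=\deg((F_1,e_0),\Omega,0)=\deg(F_1(\cdot,0),\,\Omega\cap\{e_0=0\},\,0).\tag{6.2}$$

On the half line $b>0$, let $d(b)$ be the distance to $S^0$, counted positive on $O$ and negative off $O$. It is continuous because $\partial O\subset S^0$. It is negative for small $b$ and positive for large $b$, so its degree on any bounded neighborhood of $S^0$ is 1.

By Lemma 9, $F_1(\cdot,0)$ has the same sign as $d$ on $\overline\Omega\cap\{e_0=0\}$. The degree (6.2) is therefore 1, and $F=(0,q)$ has a solution for every $|q|\le q_*+\eta$. ∎

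## VII. DISCUSSION

Reference [1] uses a sextic potential, which in our units is $U=\sigma-c_1\sigma^2+c_2\sigma^3$ with $c_1,c_2>0$. It satisfies (1.2) when $c_1^2\le4c_2$, and then $\mu^2=1-c_1^2/4c_2$. For these potentials, case (B) provides the dilatonic solitons that were thought not to exist. Case (C) provides ground states and all excited states of the model without the dilaton. The limiting potential $c_1^2=4c_2$, with degenerate vacua, is that of the soliton stars of Friedberg, Lee and Pang [14].

For $U=\sigma$ and $a=0$, case (A) proves the existence found numerically in Ref. [4] for all amplitudes up to the critical charge. It also proves that supercritical stars exist, and it extends both statements to excited states. The authors of Ref. [4] observed that their supercritical stars are unbound. This too follows from the equations. If $a=0$, $\mu=1$ and $|q|\ge1$, then replacing $P$ by $Q$ and $e$ by 1 in (3.14) and in the definition of $\Delta$ only adds the non-negative term $(P^2-Q^2)/2r^2$ to the right side. Hence $M>Q_\infty$.

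Case (D) rests on the bound $|E|\le C/(|a|r)$ of Lemma 2. A strongly coupled dilaton makes the local charge small inside the star, whatever its value at infinity, and the interior is then nearly neutral. There is no conflict with the non-existence theorems for Einstein–Maxwell–scalar models [15], since in those models the Maxwell field has no charged source.

The Theorem gives no explicit values for $\eta$ or $a_0$. We do not claim that the constants in (B) and (C) are optimal, and we have not addressed uniqueness, stability, or potentials that take negative values.
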